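# One conormal module detects normality and the class group of an associated graded ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak p$ be a prime ideal of finite projective dimension in a Noetherian ring $R$, with $R/\mathfrak p$ normal, and let $G=\operatorname{gr}_{\mathfrak p}R$. Hong proved that $\operatorname{Cl}(R/\mathfrak p)\cong\operatorname{Cl}(G)$ when $R$ is Cohen–Macaulay and $G$ is normal. We remove the hypothesis on $R$. When $R$ is Gorenstein and $G$ is a domain, we replace normality of $G$ by a condition on one module. If $\mathfrak p^t/\mathfrak p^{t+1}$ is integrally closed for a single $t\ge\dim R/\mathfrak p-1$, then $G$ is regular in codimension one and its normalization has the class group of $R/\mathfrak p$. The bound on $t$ is sharp. This proves Hong's normality conjecture for Gorenstein rings in every dimension. The main tool is an effective form of Burch's inequality, proved with big Cohen–Macaulay algebras.

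## 1. Introduction

Except in Theorem E and Section 5, we use the following setting.

- $R$ is a Noetherian ring, and $\mathfrak p$ is a prime ideal of height $g\ge1$ and finite projective dimension.
- $S=R/\mathfrak p$ is normal, with fraction field $K$.
- $G=\bigoplus_{t\ge0}G_t$, where $G_t=\mathfrak p^t/\mathfrak p^{t+1}$.

Since $R_{\mathfrak p}$ is regular, $G\otimes_SK$ is a polynomial ring in $g$ variables over $K$. Let $\mathcal E$ be the image of $G$ in this ring; it is the Rees algebra of the conormal module. Let $A$ be the normalization of $\mathcal E$. Thus $A=\overline G$ when $G$ is a domain.

We call $G_t$ *integrally closed* if it is torsion-free over $S$ and equal to its integral closure. We write $\ell(-)$ for analytic spread.

### Previous results

Following work of Huneke [Hu1], Johnson and Ulrich [JU] gave a criterion for Serre's condition $(R_k)$ on $G$ in terms of local analytic spreads. Using it, Hong [Ho] proved the following. The numbering is that of the arXiv version.

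1. If $R$ is Cohen–Macaulay and $G$ is a normal domain, then $\operatorname{Cl}(S)\cong\operatorname{Cl}(G)$ (Theorem 3.1).
2. If $R$ is Cohen–Macaulay and $G$ is a domain with finite normalization, there is a surjection $\operatorname{Cl}(\overline G)\to\operatorname{Cl}(S)$ with finitely generated kernel $H$ (Theorem 3.4). Conjecture 3.5 predicts that $H$ is free.
3. Suppose that $R$ is Gorenstein local, $\mathfrak p$ is generated by a strongly Cohen–Macaulay $d$-sequence, and $G$ is a domain. Then $G_1$ is integrally closed if and only if it is reflexive (Corollary 4.6). If also $\dim S=2$, this is equivalent to normality of $G$ (Theorem 4.3).

The last statement is the case she settled of the following conjecture.

**Normality conjecture** ([Ho, Conjecture 4.2]). *Let $R$ be Cohen–Macaulay and let $G$ be a Cohen–Macaulay domain. If $G_{\dim S-1}$ is integrally closed, then $G$ is normal.*

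I know of no later improvement of these results. The degree bounds in [HUV] for normalizing Rees algebras of modules are of a different kind and involve multiplicities.

### New results

The first two theorems need no further hypothesis on $R$ or $G$.

**Theorem A.** *For every $t\ge0$, the $S$-module $G_t$ is integrally closed if and only if it is reflexive.*

Call a height one prime of the Krull domain $A$ *exceptional* if its contraction to $S$ has height at least two.

**Theorem B.**

1. *The number $\rho$ of exceptional primes is finite, and there is an exact sequence*
$$0\to\mathbb Z^{\rho}\to\operatorname{Cl}(A)\to\operatorname{Cl}(S)\to0 .$$
2. *If $G_t$ is integrally closed for infinitely many $t$, then $\rho=0$, and extension of divisorial ideals is an isomorphism $\operatorname{Cl}(S)\to\operatorname{Cl}(A)$.*

*In particular, $\operatorname{Cl}(S)\cong\operatorname{Cl}(G)$ whenever $G$ is a normal domain.*

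Part 1 implies that $H$ is free. It is a standard application of Nagata's theorem, as in [HV] for Rees algebras of ideals. The substance lies in showing that $\rho=0$. Our main theorem obtains this from a single component.

**Theorem C.** *Let $R$ be Cohen–Macaulay, let $1\le s=\dim S<\infty$, and let $\operatorname{Spec}G$ be irreducible (for example, let $G$ be a domain). Suppose that $G_t$ is integrally closed for one $t\ge s-1$. Suppose also that $R$ is Gorenstein or that $\operatorname{pd}_RG_t<\infty$. Then:*

1. *$\ell(\mathfrak p_{\mathfrak q})\le\max\{g,\operatorname{ht}\mathfrak q-2\}$ for every prime $\mathfrak q\supseteq\mathfrak p$;*
2. *$G$ satisfies $(R_1)$, so it is a normal domain if it satisfies $(S_2)$;*
3. *extension of divisorial ideals is an isomorphism $\operatorname{Cl}(S)\to\operatorname{Cl}(A)$.*

No depth hypothesis is made on $G$. The bound $s-1$ is sharp for every $s\ge2$ (Example 8.1).

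**Corollary D.** *The normality conjecture holds in each of the following cases.*

1. *$R$ is Gorenstein. Here $G$ need only be an $(S_2)$ domain.*
2. *$\dim S\le3$.*
3. *$\mathfrak p^i$ has finite projective dimension for all $i\le\frac12\dim S$.*

The conjecture for non-Gorenstein rings outside cases 2 and 3 is not settled here.

Theorem C rests on a result about depths of powers. For an ideal $I$ in a local ring of dimension $d$, Burch [Bu] and Brodmann [Br] showed that $d-\ell(I)$ bounds the depth of $R/I^t$ for large $t$. Their results do not say how large $t$ must be, and in general the depth function can be any convergent function [HNTT]. We give an explicit exponent for the modules $I^t/I^{t+1}$.

**Theorem E.** *Let $R$ be a Gorenstein local ring of dimension $d$. Let $I$ be a proper ideal that is generically a complete intersection and whose minimal primes all have height $g\ge1$. Suppose that no power of $I$ has an embedded prime. Then*
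$$\operatorname{depth}I^t/I^{t+1}\le d-\ell(I)\qquad\text{for every }t\ge\ell(I)-g .$$

If $\operatorname{gr}_IR$ is Cohen–Macaulay, the reverse inequality is well known (compare [EH]). In that case the depth is therefore constant from the analytic deviation on. Theorem 5.2 is a more general form of Theorem E.

## 2. Preliminaries

Let $V$ be a valuation ring with $S\subseteq V\subseteq K$. The module $V\mathcal E_1$ is free of rank $g$, so $V\mathcal E$ is the polynomial ring over $V$ on any basis of it. In particular $V\mathcal E$ is integrally closed and contains $A$. Conversely, every valuation overring of $\mathcal E$ contains some $V\mathcal E$. Hence
$$A=\bigcap_VV\mathcal E,\qquad A_t=\bigcap_VV\mathcal E_t. \tag{2.1}$$

By the valuative criterion [SH, Chapter 16], $A_t$ is the integral closure of the module $\mathcal E_t$. So $G_t$ is integrally closed exactly when $G_t\to A_t$ is bijective. This condition is preserved by localization.

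**Lemma 2.1.** *If $\mathfrak q\supseteq\mathfrak p$ and $\dim S_{\mathfrak q}\le1$, then $\mathfrak p_{\mathfrak q}$ is generated by a regular sequence. Hence $G_{\mathfrak q}=A_{\mathfrak q}$ is a polynomial ring over $S_{\mathfrak q}$.*

*Proof.* The ring $S_{\mathfrak q}$ is regular and has finite projective dimension over $R_{\mathfrak q}$. So the residue field has finite projective dimension over $R_{\mathfrak q}$. Thus $R_{\mathfrak q}$ is regular, and $\mathfrak p_{\mathfrak q}$ is generated by part of a regular system of parameters. ∎

The next lemma is a standard consequence of Nagata's change of rings theorem.

**Lemma 2.2.** *Let $I$ be a proper ideal of finite projective dimension in a Noetherian local ring $(R,\mathfrak m,k)$, and put $r=\dim_k(I+\mathfrak m^2)/\mathfrak m^2$. Then $I$ is generated by a regular sequence, or $r<\operatorname{grade}I$.*

*Proof.* We may assume $I\neq0$. Then $\operatorname{grade}I>0$ by a theorem of Auslander and Buchsbaum [BH, §1.4], which settles the case $r=0$.

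If $r>0$, prime avoidance gives a nonzerodivisor $x\in I\setminus\mathfrak m^2$. By Nagata's theorem [Av, Theorem 2.2.3], $R/I$ has finite projective dimension over $R/(x)$. Passing to $R/(x)$ lowers both $r$ and the grade by one. Now use induction on $r$. ∎

We also use a standard consequence of the acyclicity lemma and Auslander's depth formula [Au]. Let $R$ be Cohen–Macaulay local with canonical module $\omega$, and let $M$ be a finite module of finite projective dimension. Then
$$\operatorname{Tor}^R_{>0}(M,\omega)=0,\qquad \operatorname{depth}(M\otimes\omega)_{\mathfrak q}=\operatorname{depth}M_{\mathfrak q}\ \text{ for all primes }\mathfrak q. \tag{2.2}$$

## 3. Proof of Theorem A

A reflexive $S$-module is the intersection of its localizations at height one primes, so it is integrally closed.

Conversely, suppose that $G_t$ is integrally closed but not reflexive. Localize at an associated prime of $G_t^{**}/G_t$. Then $(R,\mathfrak m)$ is local, $\dim S\ge2$, and there is an element
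$$y\in(G_t\otimes_SK)\setminus G_t\qquad\text{with}\qquad\mathfrak my\subseteq G_t.$$
We show that $y\in A_t$, which is a contradiction.

For $a\in\mathfrak p$, let $a^*$ be its class in $\mathcal E_1$. We claim that
$$a^*\,\mathfrak m\,y\subseteq\mathfrak m\,\mathcal E_{t+1}\qquad\text{for all }a\in\mathfrak p\cap\mathfrak m^2. \tag{3.1}$$
For each $x\in\mathfrak m$, choose $f(x)\in\mathfrak p^t$ representing $xy\in G_t$. Write $a=\sum b_ic_i$ with $b_i,c_i\in\mathfrak m$. The elements $c_if(x)-xf(c_i)$ represent zero in $G_t$. So does $\sum b_if(c_i)$, because $ay=0$. All these elements therefore lie in $\mathfrak p^{t+1}$, and
$$af(x)=\sum_ib_i\bigl(c_if(x)-xf(c_i)\bigr)+x\sum_ib_if(c_i)\in\mathfrak m\mathfrak p^{t+1}.$$
This proves (3.1).

Since $G_t$ is not free, $\mathfrak p$ is not generated by a regular sequence. By Lemma 2.2, $\mathfrak p$ is generated by $\mathfrak p\cap\mathfrak m^2$ and fewer than $g$ further elements.

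Let $V$ be a valuation ring with $S\subseteq V\subseteq K$. The free module $V\mathcal E_1$ has rank $g$. By Nakayama's lemma, there is $a\in\mathfrak p\cap\mathfrak m^2$ such that $a^*$ belongs to a basis of it. Thus $a^*$ is a variable of the polynomial ring $V\mathcal E$.

The ideal $\mathfrak mV$ is nonzero and principal. Cancelling it in (3.1) gives $a^*y\in V\mathcal E$. The polynomials $y$ and $a^*y$ have the same coefficients, so $y\in V\mathcal E$. As $V$ was arbitrary, (2.1) gives $y\in A_t$. ∎

## 4. Proof of Theorem B

The ring $A$ is a Krull domain by the Mori–Nagata theorem. We use the basic theory of such rings from [Fo].

**Part 1.** Choose $0\neq c\in S$ such that $\mathcal E_1[1/c]$ is free. Then $A[1/c]$ is a polynomial ring over $S[1/c]$, so every exceptional prime contains $c$. Hence $\rho<\infty$.

By Lemma 2.1, exactly one height one prime of $A$ lies over each height one prime of $S$, and its ramification index is one. So the free abelian group on the height one primes of $A$ with nonzero contraction to $S$ is
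$$D=\operatorname{Div}(S)\oplus\mathbb Z^\rho .$$
The ring $A\otimes_SK$ is factorial with unit group $K^\times$. Therefore $\operatorname{Cl}(A)=D/\operatorname{div}_A(K^\times)$.

For $c\in K^\times$, the first component of $\operatorname{div}_A(c)$ is $\operatorname{div}_S(c)$. Projection thus induces a surjection $\operatorname{Cl}(A)\to\operatorname{Cl}(S)$ whose kernel is the image of $\mathbb Z^\rho$. If $\operatorname{div}_A(c)\in\mathbb Z^\rho$, then $\operatorname{div}_S(c)=0$. In that case $c$ is a unit of $S$, and $\operatorname{div}_A(c)=0$. This proves exactness.

When $\rho=0$, the inverse of the projection sends the class of a divisorial ideal $\mathfrak a$ to the class of the divisorial hull of $\mathfrak aA$.

**Part 2.** Suppose that $P$ is exceptional, with valuation $v$. Consider the graded ring
$$A'=\bigcap_{\dim S_{\mathfrak q}=1}A_{\mathfrak q}=\bigoplus_{t\ge0}A_t^{**}.$$
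By the approximation theorem for Krull domains, there is $y\in A'$ with $v(y)<0$. We may take $y$ homogeneous. Its degree $e$ is positive, because $A'_0=S$.

Fix $0\ne z\in A_1$. For $0\le i<e$ and all large $j$, the element $y^jz^i\in A'_{je+i}$ has negative value. Hence $A_t\neq A_t^{**}$ for all large $t$. By Theorem A, only finitely many $G_t$ are then integrally closed. ∎

**Freeness of $H$.** Hong's group $H\subseteq\operatorname{Cl}(A[x])=\operatorname{Cl}(A)$ is generated by the height one primes containing $a+bx$, for a certain $S$-regular sequence $a,b$. One of these primes contracts to zero in $A$. It occurs with multiplicity one in $\operatorname{div}(a+bx)$, so it is redundant as a generator. The others are extended from primes of $A$ containing $a$ and $b$, and these are exceptional. Thus $H\subseteq\mathbb Z^\rho$ is free.

## 5. An effective Burch inequality

In this section $(R,\mathfrak m,k)$ is a Cohen–Macaulay local ring of dimension $d$, and $I$ is a proper ideal. Put $G=\operatorname{gr}_IR$ and $\ell=\ell(I)=\dim G/\mathfrak mG$. We assume:

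- **(H1)** For every $\mathfrak q\in\operatorname{Min}I$, the ideal $I_{\mathfrak q}$ is generated by a regular sequence of the same length $g\ge1$.
- **(H2)** Every minimal prime of $G$ contracts to a minimal prime of $I$.

Condition (H2) holds if no power of $I$ has an embedded prime.

If $R$ has a canonical module $\omega$, set
$$\omega^{(n)}=\{w\in\omega: w/1\in I^n\omega_{\mathfrak q}\text{ for all }\mathfrak q\in\operatorname{Min}I\},\qquad W_t=\omega^{(t)}/\omega^{(t+1)}.$$
Here $I^n=R$ for $n\le0$. Note that $\operatorname{Ass}W_t\subseteq\operatorname{Min}I$.

**5.1. The standard extension.** Let $R'$ be the completion of $R[X]_{\mathfrak mR[X]}$, and let $I'=IR'$. The map $R\to R'$ is flat and local, and its closed fibre is an infinite field. The ring $R'$ is Cohen–Macaulay, so all fibres are Cohen–Macaulay.

Let $Q\supseteq I'$ be a prime lying over $\mathfrak q$, and put $e=\dim R'_Q/\mathfrak qR'_Q$. For every finite $R$-module $M$,
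$$\operatorname{depth}(M\otimes R')_Q=\operatorname{depth}M_{\mathfrak q}+e,\qquad \dim(R'/I')_Q=\dim(R/I)_{\mathfrak q}+e. \tag{5.1}$$
It follows that (H1) passes to $I'$ and that forming $\omega^{(n)}$ commutes with the extension. The numbers $d,g,\ell$ do not change.

Condition (H2) also passes to $I'$. By flatness, a minimal prime of $G\otimes R'$ lies over some $\mathfrak q\in\operatorname{Min}I$. After inverting $R\setminus\mathfrak q$, the ring $G\otimes R'$ is a polynomial ring over a localization of $R'/I'$. So this prime contracts to a minimal prime of $I'$.

**Theorem 5.2.** *Assume (H1) and (H2), and let $R$ have a canonical module. Then*
$$\operatorname{Ext}_R^{d-\ell}(k,W_t)\ne0\qquad\text{for every }t\ge\ell-g .$$
*In particular, $\operatorname{depth}W_t\le d-\ell$ for these $t$.*

Theorem E is the special case where $\omega=R$ and $\omega^{(n)}=I^n$.

The proof uses the following theorem of Hochster and Huneke [HH, 3.9] in equal characteristic and of André [An] in general.

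> **Weak functoriality.** For every local homomorphism $\Lambda\to\Lambda'$ of complete Noetherian local domains, there is a compatible homomorphism $B\to C$ from a big Cohen–Macaulay $\Lambda$-algebra to a big Cohen–Macaulay $\Lambda'$-algebra.

Here "big Cohen–Macaulay" means that every system of parameters is a regular sequence, and in particular generates a proper ideal. Our use of the theorem is modelled on the proof of the vanishing of maps of Tor in [HH].

*Proof of Theorem 5.2.* By 5.1, we may assume that $R$ is complete and $k$ is infinite. Put
$$\mathcal R=R[I\tau,\tau^{-1}],\qquad u=\tau^{-1},\qquad\mathfrak M=(\mathfrak m,I\tau,u),$$
so that $G=\mathcal R/u\mathcal R$.

**Step 1: the canonical module of $\mathcal R$.** For $R$ Gorenstein and $G$ a domain, this computation goes back to [Hoc] and [HSV2]. See also [Ki, §3].

Choose generators $a_1,\dots,a_\mu$ of $I$. Map $\mathcal Q=R[T_1,\dots,T_\mu,U]$ onto $\mathcal R$ by $T_i\mapsto a_i\tau$ and $U\mapsto u$, with $\deg T_i=1$ and $\deg U=-1$.

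The element $u$ is a nonzerodivisor. After inverting $U$, the kernel is generated by the elements $T_i-a_i/U$. So all minimal primes of the kernel have height $\mu$. Since $\mathcal Q$ is Cohen–Macaulay, $\mathcal R_{\mathfrak M}$ and its completion are equidimensional of dimension $d+1$ [Ma, §31].

The graded canonical module of $\mathcal R$ is
$$\Omega=\operatorname{Ext}^\mu_{\mathcal Q}\bigl(\mathcal R,\ \omega\otimes_R\mathcal Q(1-\mu)\bigr).$$
It is independent of the chosen generators and commutes with localization of $R$. It satisfies $\operatorname{depth}\Omega_P\ge\min\{2,\dim\mathcal R_P\}$ for all primes $P$. In particular $u$ is regular on $\Omega$, and
$$\Omega=\bigoplus_n\Omega_n\tau^n\ \subseteq\ \Omega[1/u]\cong\omega[\tau,\tau^{-1}].$$
The $\Omega_n$ form a descending chain of submodules of $\omega$, with $\Omega_n=\omega$ for $n\ll0$.

Every associated prime of $\Omega/u\Omega$ has height one in $\mathcal R$, so it is a minimal prime of $G$. By (H2), all associated primes of $\Omega_n/\Omega_{n+1}$ lie in $\operatorname{Min}I$. The same is then true of $\omega/\Omega_n$.

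Let $\mathfrak q\in\operatorname{Min}I$, and let $b_1,\dots,b_g$ be a regular sequence generating $I_{\mathfrak q}$. Then
$$\mathcal R_{\mathfrak q}=R_{\mathfrak q}[T_1,\dots,T_g,U]/(UT_1-b_1,\dots,UT_g-b_g),$$
and the equations form a regular sequence of degree zero. Hence $\Omega_{\mathfrak q}\cong(\omega_{\mathfrak q}\otimes\mathcal R_{\mathfrak q})(1-g)$. The graded automorphisms of $\omega_{\mathfrak q}[\tau,\tau^{-1}]$ are multiplications by units of $R_{\mathfrak q}$. It follows that $(\Omega_n)_{\mathfrak q}=I^{n-g+1}\omega_{\mathfrak q}$.

Combining the last two paragraphs gives
$$\Omega_n=\omega^{(n-g+1)},\qquad(\Omega/u\Omega)_{n-1}=W_{n-g}. \tag{5.2}$$

**Step 2: local duality.** Write $(-)^\vee$ for Matlis duality over $R$, and set
$$L=\ker\bigl(u:H^{d+1}_{\mathfrak M}(\mathcal R)(1)\to H^{d+1}_{\mathfrak M}(\mathcal R)\bigr).$$
Local duality over $\mathcal Q$ gives a graded isomorphism $H^{d+1}_{\mathfrak M}(\mathcal R)\cong\operatorname{Hom}_{\mathcal Q}(\Omega,\mathbf E)$. Here $\mathbf E$ is the module of inverse polynomials in the $T_i$ and $U$ over the injective hull of $k$, with socle in degree zero.

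The annihilator of $U$ in $\mathbf E$ is the graded Matlis dual of $R[T_1,\dots,T_\mu]$. So the annihilator of $u$ in $H^{d+1}_{\mathfrak M}(\mathcal R)$ is the graded Matlis dual of $\Omega/u\Omega$. By (5.2),
$$L_{-n}\cong W_{n-g}^\vee. \tag{5.3}$$
For a finite module $W$ we have $\operatorname{Tor}_i^R(W^\vee,k)\cong\operatorname{Ext}_R^i(k,W)^\vee$. It therefore remains to prove that
$$\operatorname{Tor}^R_{d-\ell}(L_{-n},k)\neq0\qquad\text{for all }n\ge\ell. \tag{5.4}$$

**Step 3: a map into this Tor module.** We have $H^i_{\mathfrak M}(G)=0$ for $i>d$. Truncation, followed by the connecting map of $0\to\mathcal R(1)\xrightarrow{u}\mathcal R\to G\to0$, gives a morphism
$$\alpha:\mathbf R\Gamma_{\mathfrak M}(G)\to H^d_{\mathfrak M}(G)[-d]\to L[-d]$$
in the derived category of graded $R$-modules.

For a complex $Y$ of $R$-modules, put $\Phi(Y)=H^\ell(Y\otimes_R^{\mathbf L}k)$. For every $G$-module $N$, not necessarily finite or graded, there is a natural isomorphism
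$$\Phi(\mathbf R\Gamma_{\mathfrak M}N)\cong H^\ell_{\mathfrak M}(N/\mathfrak mN). \tag{5.5}$$
To see this, tensor the Čech complex of $N$ with a free resolution of $k$. This gives a convergent spectral sequence
$$H^i_{\mathfrak M}\bigl(\operatorname{Tor}_j^R(N,k)\bigr)\Longrightarrow H^{i-j}\bigl(\mathbf R\Gamma_{\mathfrak M}N\otimes_R^{\mathbf L}k\bigr).$$
Each $\operatorname{Tor}_j^R(N,k)$ is a module over the $\ell$-dimensional ring $G/\mathfrak mG$, so the terms with $i>\ell$ vanish. In total degree $\ell$ only the term $(i,j)=(\ell,0)$ remains, and no differential enters or leaves it. This proves (5.5).

We obtain a degree-preserving map
$$\Phi(\alpha):H^\ell_{\mathfrak M}(G/\mathfrak mG)\longrightarrow\operatorname{Tor}^R_{d-\ell}(L,k).$$
Choose a system of parameters $z_1,\dots,z_\ell$ of $G/\mathfrak mG$ consisting of linear forms. For $n\ge\ell$, consider the Čech class
$$\xi_n=\left[\frac1{z_1^{\,n-\ell+1}z_2\cdots z_\ell}\right]\in H^\ell_{\mathfrak M}(G/\mathfrak mG)_{-n}.$$
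To prove (5.4), it suffices to show that $\Phi(\alpha)(\xi_n)\ne0$.

**Step 4: the class survives.** Let $F$ be the quotient of $G/\mathfrak mG$ by a minimal prime of dimension $\ell$. Its completion $\widehat F$ at the irrelevant ideal is a domain, because its associated graded ring is $F$.

Choose a minimal prime of $\widehat{\mathcal R_{\mathfrak M}}$ contained in the kernel of the surjection onto $\widehat F$, and let $\Lambda$ be the quotient by it. By Step 1, $\dim\Lambda=d+1$. Since $\dim G=d$, the element $u$ is part of a system of parameters of $\Lambda$. Apply weak functoriality to $\Lambda\to\widehat F$ to obtain $B\to C$.

The element $u$ is regular on $B$, and $H^i_{\mathfrak M}(B)=0$ for $i\ne d+1$. Let $L_B$ be the kernel of $u$ on $H^{d+1}_{\mathfrak M}(B)$. The construction of $\alpha$, applied to $B$, then gives an isomorphism $\alpha_B$. By naturality we have a commutative square in the derived category of $R$-modules:
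$$\begin{array}{ccc}
\mathbf R\Gamma_{\mathfrak M}(G)&\xrightarrow{\ \alpha\ }&L[-d]\\
\downarrow&&\downarrow\\
\mathbf R\Gamma_{\mathfrak M}(B/uB)&\xrightarrow[\cong]{\ \alpha_B\ }&L_B[-d].
\end{array}$$
So the left vertical map factors through $\alpha$.

Both $u$ and $\mathfrak m$ annihilate $C$. Composing with $B/uB\to C$ and applying (5.5), we see that the natural map
$$H^\ell_{\mathfrak M}(G/\mathfrak mG)\to H^\ell_{\mathfrak M}(C)$$
factors through $\Phi(\alpha)$.

The $z_i$ form a system of parameters of $\widehat F$, hence a regular sequence on $C$. Therefore the nonzero module $C/(z_1^{n-\ell+1},z_2,\dots,z_\ell)C$ embeds in $H^\ell_{\mathfrak M}(C)$. This embedding sends $1$ to the image of $\xi_n$. That image is thus nonzero, and so $\Phi(\alpha)(\xi_n)\neq0$. ∎

## 6. Proof of Theorem C

Since $\operatorname{Spec}G$ is irreducible, the unique minimal prime of $G$ is the kernel of $G\to G\otimes_SK$. Thus $G_{\rm red}=\mathcal E$, and (H1) and (H2) hold for $\mathfrak p_{\mathfrak q}$ whenever $\mathfrak q\supseteq\mathfrak p$.

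If $\mathfrak q\ne\mathfrak p$, then $\mathfrak qG$ is not contained in the minimal prime. Hence $\ell(\mathfrak p_{\mathfrak q})\le\operatorname{ht}\mathfrak q-1$. As $\operatorname{ht}\mathfrak q=g+\dim S_{\mathfrak q}$, we get
$$\ell(\mathfrak p_{\mathfrak q})-g\le s-1\qquad\text{for all }\mathfrak q\supseteq\mathfrak p. \tag{6.1}$$

**Part 1.** By Lemma 2.1, we may assume $\dim S_{\mathfrak q}\ge2$. Replace $R$ by the standard extension of $R_{\mathfrak q}$, and let $I$ be the extension of $\mathfrak p$. We use the notation of Section 5. We must show that $d-\ell\ge2$.

For a prime $Q\supseteq I$, put $h(Q)=\dim(R/I)_Q$. Let $M=I^t/I^{t+1}$. Theorem A, Lemma 2.1 and (5.1) give two facts:

- $\operatorname{depth}M_Q\ge\min\{2,h(Q)\}$ for all $Q\supseteq I$;
- $I_Q$ is generated by a regular sequence when $h(Q)\le1$.

The module $N=M\otimes_R\omega$ satisfies the same depth inequalities. This is clear if $R$ is Gorenstein, and follows from (2.2) if $\operatorname{pd}M<\infty$.

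Consider the natural map $\varphi:N\to W_t$. If $h(Q)\le1$, then $I_Q$ is generated by an $\omega_Q$-regular sequence, and the modules $\omega_Q/I^n\omega_Q$ are Cohen–Macaulay. So $\varphi_Q$ is bijective. Since $\operatorname{Ass}N\subseteq\operatorname{Min}I$, the map $\varphi$ is injective.

An associated prime $Q$ of $\operatorname{coker}\varphi$ would have $h(Q)\ge2$. Then $\operatorname{depth}N_Q\ge2$ and $\operatorname{depth}(W_t)_Q\ge1$, contradicting the depth lemma. So $\varphi$ is an isomorphism.

By (6.1), $t\ge\ell-g$. Theorem 5.2 now gives
$$2\le\operatorname{depth}N=\operatorname{depth}W_t\le d-\ell .$$

**Part 2.** Return to the original ring. Let $P$ be a prime of $\mathcal E=G_{\rm red}$ lying over a prime $\mathfrak q$ with $\dim S_{\mathfrak q}\ge2$. The ring $S$ is universally catenary, being a quotient of a Cohen–Macaulay ring. The dimension formula [Ma, Theorem 15.6] and Part 1 give
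$$\operatorname{ht}P=\dim S_{\mathfrak q}+g-\operatorname{trdeg}_{\kappa(\mathfrak q)}\kappa(P)\ \ge\ \operatorname{ht}\mathfrak q-\ell(\mathfrak p_{\mathfrak q})\ \ge\ 2. \tag{6.2}$$
So every prime of $G$ of height at most one lies over a prime as in Lemma 2.1. This proves $(R_1)$. The remaining assertion is Serre's criterion.

**Part 3.** Let $P$ be a height one prime of $A$. By Mori–Nagata, only finitely many primes of $A$ lie over $P\cap\mathcal E$. So there is a finite extension $\mathcal E\subseteq\mathcal E'\subseteq A$ such that $P$ is the only prime over $P\cap\mathcal E'$.

Then $P\cap\mathcal E'$ has height one. By the dimension formula, so does $P\cap\mathcal E$. By (6.2), $P$ is not exceptional. Thus $\rho=0$, and Section 4 gives the isomorphism. ∎

## 7. Proof of Corollary D

Case 1 is contained in Theorem C, and case 2 is a special case of case 3. For case 3 we show that finite projective dimension passes from the low powers to all powers.

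**Proposition 7.1.** *Let $R$ be Cohen–Macaulay and local, and let $G$ be a Cohen–Macaulay domain. Let $j\ge1$ satisfy $2j\ge\ell(\mathfrak p)-g$. If $\mathfrak p^i$ has finite projective dimension for all $i\le j$, then every power of $\mathfrak p$ has finite projective dimension.*

*Proof.* Pass to the standard extension, write $I$ for the extended ideal, and use the notation of Section 5. The ring $G$ is still Cohen–Macaulay, and by (5.1) no power of $I$ has an embedded prime. Call a complex *perfect* if it is quasi-isomorphic to a bounded complex of finite free $R$-modules.

Let $a_1,\dots,a_\ell$ generate a reduction of $I$. Let $\mathcal T=R[T_1,\dots,T_\ell]$ act on $\mathcal R$ and $G$ through $T_i\mapsto a_i\tau$. Write $\check C(-)$ for the Čech complex on the $T_i$.

For a finite graded $\mathcal T$-module $N$ there is a duality (compare [HR])
$$\mathbf R\!\operatorname{Hom}_R(\check C(N)_{-n},\omega)\cong\mathbf R\!\operatorname{Hom}_{\mathcal T}\bigl(N,\omega\otimes\mathcal T(-\ell)\bigr)_n[\ell].$$
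To prove it, take a graded free resolution of $N$ and use $\check C(\mathcal T)_{-n}\cong\operatorname{Hom}_R(\mathcal T_{n-\ell},R)[-\ell]$.

The $\mathcal T$-module $G$ is finite and Cohen–Macaulay of codimension $\ell$. So for $N=G$ the right side is the degree $n$ part of the canonical module of $G$. Since $\mathcal R_{\mathfrak M}$ is Cohen–Macaulay, $H^d_{\mathfrak M}(G)\cong L$, and by (5.3) this part is $W_{n-g}$. The complex $\check C(G)_{-n}$ has finitely generated cohomology, so biduality gives
$$\check C(G)_{-n}\cong\mathbf R\!\operatorname{Hom}_R(W_{n-g},\omega). \tag{7.1}$$

For $i\le j$, (2.2) shows that $\omega/I^i\omega$ has no embedded primes, so $\omega^{(i)}=I^i\omega$. For $0\le i<j$, it follows from (2.2) that $W_i\cong G_i\otimes_R^{\mathbf L}\omega$. Hence
$$\mathbf R\!\operatorname{Hom}_R(W_i,\omega)\cong\mathbf R\!\operatorname{Hom}_R(G_i,R)$$
is perfect. Also $W_i=0$ for $i<0$. By (7.1), $\check C(G)_m$ is perfect for all $m\ge1-g-j$.

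The complex $\check C(\mathcal R)_m$ is acyclic for $m\gg0$. Indeed, $\mathcal R_{\ge0}$ is finite over $\mathcal T$, while $\mathcal R/\mathcal R_{\ge0}$ is $(T)$-torsion and concentrated in negative degrees. Apply descending induction to the exact sequences
$$0\to\check C(\mathcal R)_{m+1}\to\check C(\mathcal R)_m\to\check C(G)_m\to0 .$$
We find that $\check C(\mathcal R)_m$ is perfect for all $m\ge1-g-j$.

The homology of the Koszul complex $\operatorname{Kos}(T;\mathcal R)$ is annihilated by the $T_i$. So this complex is quasi-isomorphic to $\operatorname{Kos}(T;\check C(\mathcal R))$. The degree $n$ part of the latter has a finite filtration whose factors are shifts of finite sums of the complexes $\check C(\mathcal R)_{n-i}$, for $0\le i\le\ell$.

If $n\ge j+1$, then $n-\ell\ge1-g-j$, so all these factors are perfect. Hence the degree $n$ part of $\operatorname{Kos}(T;\mathcal R)$,
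$$0\to I^{n-\ell}\to\cdots\to(I^{n-1})^{\oplus\ell}\to I^n\to0,$$
is perfect for every $n\ge j+1$. By induction on $n$, each $I^n$ has finite projective dimension. ∎

In case 3 of Corollary D, take $j=\max\{1,\lfloor s/2\rfloor\}$. Inequality (6.1), whose proof did not use the hypotheses on $G_t$, shows that Proposition 7.1 applies at every prime containing $\mathfrak p$. So $G_{s-1}$ has finite projective dimension locally, and hence globally. Theorem C shows that $G$ is normal. ∎

## 8. Sharpness

We use two known facts. Perfect ideals of height two and Gorenstein ideals of height three in a regular local ring are strongly Cohen–Macaulay [Hu2]. If such an ideal $I$ satisfies $\mu(I_{\mathfrak q})\le\operatorname{ht}\mathfrak q$ for all $\mathfrak q\supseteq I$, then it is of linear type and its associated graded ring is Cohen–Macaulay [HSV1]. Here $\mu$ denotes the minimal number of generators.

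**Example 8.1 (the bound $s-1$ is sharp).** Let $s\ge2$, and let $(R,\mathfrak m)$ be $\mathbb C[x_1,\dots,x_{s+2}]$ localized at the origin. Let $\mathfrak p$ be the ideal of maximal minors of a general $(s+1)\times s$ matrix of linear forms.

By Kleiman–Bertini, away from the origin the locus where the matrix has rank $s-c$ is empty or smooth of codimension $c(c+1)$. So $\mathfrak p$ is perfect of height two, and $S$ is a normal domain of dimension $s$. Moreover,
$$\mu(\mathfrak p)=s+1,\qquad\mu(\mathfrak p_{\mathfrak q})\le\max\{2,\operatorname{ht}\mathfrak q-2\}\quad\text{for }\mathfrak p\subseteq\mathfrak q\ne\mathfrak m .$$
Thus $\mathfrak p$ is of linear type and $G$ is Cohen–Macaulay. Consequently
$$\operatorname{depth}(G_t)_{\mathfrak q}\ge\operatorname{grade}\mathfrak qG_{\mathfrak q}=\operatorname{ht}\mathfrak q-\mu(\mathfrak p_{\mathfrak q}).$$
So $G$ is a domain, and every $G_t$ is reflexive on the punctured spectrum.

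The Rees algebra of $\mathfrak p$ is defined over $R$ by a regular sequence of $s$ linear forms. Their Koszul complex gives $\operatorname{pd}\mathfrak p^n\le n$, and hence $\operatorname{depth}G_t\ge s-t$. Therefore $G_t$ is reflexive, and so integrally closed, for all $t\le s-2$.

On the other hand, $\ell(\mathfrak p)=s+1=\dim R-1$. By Theorem C(1), no $G_t$ with $t\ge s-1$ is integrally closed, so $G$ is not normal. Also $\mathfrak mG$ has height one, so $\rho>0$. All three conclusions of Theorem C fail.

**Example 8.2 (irreducibility is needed in Theorem C).** Let $\mathfrak p$ be generated by the $4\times4$ Pfaffians of a general skew-symmetric $5\times5$ matrix of linear forms in five variables over $\mathbb C$, localized at the origin. Then $S$ is the two-dimensional normal local ring at the vertex of the cone over an elliptic normal quintic.

The module $G_1$ is Cohen–Macaulay [He], hence reflexive and integrally closed. But $\mathfrak p$ is of linear type, so $\ell(\mathfrak p)=5=\dim R$. Thus $\operatorname{Spec}G$ is connected and reducible, and the Cohen–Macaulay ring $G$ is not normal.

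**Example 8.3 (finite projective dimension is needed).** Let $R=k[x,y,z,w]/(xy-zw)$ and $\mathfrak p=(x,z)$. Then $S=k[y,w]$, and $G\cong R$ is normal with class group $\mathbb Z$. The module $G_1\cong(y,w)S$ is integrally closed but not reflexive.
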